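\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Logarithms of algebraic numbers:\\
an elementary proof of the conjugate-rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~V.~Chudnovsky recently proved that $\mu(\log a)\le r(a)+2$ for every positive algebraic
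$a\ne1$, where $\mu$ is the irrationality exponent and $r(a)$ is the multiplicative rank of
the quotients of the conjugates of $a$. His proof estimates an interpolation determinant,
whose non-vanishing comes from a theorem proved with intersection theory, blow-ups and Serre
vanishing. We give a short self-contained proof. The interpolation theorem is derived from a
Wronskian lemma and a division argument in a polynomial ring, and the determinant is replaced
by one application of the box principle. The same argument gives OpenAI's theorem $\mu(\pi)=2$.
\end{abstract}

\section{Introduction}

The irrationality exponent $\mu(x)$ of an irrational real number $x$ is the supremum of the
$\nu$ for which $|x-p/q|<q^{-\nu}$ has infinitely many rational solutions $p/q$. Throughout,
$a\ne1$ is a positive real algebraic number, $\lambda=\log a$, and $a_1=a,a_2,\dots,a_d$ are
the complex conjugates of $a$ over $\Q$. We write $\Gamma$ for the subgroup of $\C^\times$
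generated by the quotients $a_i/a_j$, and $r=r(a)$ for its rank. Our purpose is to give an
elementary proof of the main theorem of \cite{G}.

\begin{theorem}[Chudnovsky]\label{thm:main}
The number $\log a$ is irrational, and
\[
 2\le\mu(\log a)\le r(a)+2 .
\]
\end{theorem}

\begin{corollary}[\cite{G}]
One has $\mu(\log a)\le d+1$; for example $\mu(\log\frac{1+\sqrt5}2)\le3$. If $a^n$ is
rational for some $n\ge1$, then $\mu(\log a)=2$.
\end{corollary}

\begin{proof}
The $d-1$ numbers $a_i/a$ with $i\ge2$ generate $\Gamma$. If $a^n\in\Q$, they are roots of unity.
\end{proof}

\paragraph{Relation to earlier work.}
The framework comes from OpenAI's proof that $\mu(\pi)=2$ \cite{OAI}. It consists of many
approximations with widely separated denominators, weighted jets along the curve
$(e^z,z,\dots,z)$, and truncated logarithms to control denominators. Liu, Jiang and Zhang
\cite{LJZ} adapted it to rational $a$, and Chudnovsky \cite{L} obtained $\mu(\log a)\le2d$.
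The bound $r+2$ rests on the discovery in \cite{G} of about $Q^{r+1}$ centers whose conjugates
lie near $O(Q^r)$ translates of the curve; see \cite{CC} for an extension to linear forms. We
keep this framework and, in a slightly different form, these centers.

The proof in \cite{G}, the only one known to us, has two long parts, and we replace both. The
first is an interpolation theorem quoted from \cite{L}. The proof of that theorem, which
originates in \cite{OAI} and can be read in \cite[Section~2 and the appendix on bounded
fibres]{LJZ}, passes through local intersection lengths, B\'ezout's inequality, an inequality
for all algebraic curves, ampleness on a blow-up, and Serre vanishing. Here it is proved in
Sections~\ref{sec:lemmas} and~\ref{sec:interp} by linear algebra. The second part is the
estimation of a determinant, with its expansion into row choices, a collision lemma and a
dichotomy. Here we use the box principle and Cauchy's inequalities.

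Our tools have precedents. Lemma~\ref{lem:wronskian} adapts the Wronskian induction of Roth
\cite{R}. The low-order derivatives of an auxiliary polynomial, and the residue of $dY/Y$,
also appear in the geometric proof. Lemma~\ref{lem:division} is an elementary form of the
familiar principle that positivity of a linear system can be tested on its base locus; a
similar induction is used in \cite[Section~10.1]{Bu} for jets at points separated by a single
function. Case~(II) in Section~\ref{sec:interp} is a version of Dyson's lemma in several
variables \cite{EV,N}. The construction of a small function by the box principle follows
Waldschmidt \cite{W}. No result of these papers is assumed.

\paragraph{The idea.}
A dimension count gives a polynomial that vanishes at the centers to slightly higher order
than needed, so its low-order derivatives still vanish to the required order. Taking Wronskians
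eliminates the additive variables one at a time, and shows that the ideal of these derivatives
contains a non-zero polynomial in the multiplicative variable $Y$. Division then reduces
interpolation to the hyperplanes $Y=b$. Inside such a hyperplane the same argument reduces it
to a single point, where it is trivial.

Interpolation provides $M$ monomials whose jets at the centers are linearly independent. Making
a combination of them small along all the translated curves takes far fewer than $M$
conditions, so the box principle achieves this with small integer coefficients. The jets of the
combination then consist of algebraic integers that are small at every embedding. They must
vanish, which contradicts independence.

\paragraph{What is assumed.}
Besides textbook algebra, Cauchy's inequalities and Dirichlet's approximation theorem, we use
the Chebyshev-type bound $\lcm(1,\dots,n)\le3^n$ \cite{H} and the count
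\begin{equation}\label{eq:count}
 \#\{\alpha\in\Z_{\ge0}^n:\ c_1\alpha_1+\dots+c_n\alpha_n<H\}\sim\frac{H^n}{n!\,c_1\cdots c_n}
 \qquad(H\to\infty)
\end{equation}
for fixed $c_i>0$, which also holds with $\le H$. Unlike the proof in \cite{G}, this one has
not been checked by machine.

\section{Wronskians and division}\label{sec:lemmas}

Give the variables $Y,X_1,\dots,X_m$ positive real degrees $w_0,w_1,\dots,w_m$, and put
$\partial_i=\partial/\partial X_i$. We treat two rings at once, each with its own commuting
derivations:
\begin{enumerate}
\item[(I)] $\cR=\C[Y,X_1,\dots,X_m]$, with $D_0=Y\partial_Y+\partial_1+\dots+\partial_m$ and
$D_i=\partial_i$ for $1\le i\le m$;
\item[(II)] $\cR=\C[X_1,\dots,X_m]$, with $D_i=\partial_i$ for $1\le i\le m$ only.
\end{enumerate}
Let $\cR_H$ be the span of the monomials of degree at most $H$. Each $D_i$ maps $\cR_H$ into
itself. For a multi-index $\alpha$, indexed by $0,\dots,m$ or by $1,\dots,m$, put
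$w\cdot\alpha=\sum_iw_i\alpha_i$ and call this the \emph{cost} of
$D^\alpha=\prod_iD_i^{\alpha_i}$. Let $I(P,T)$ be the ideal generated by the derivatives
$D^\alpha P$ of cost at most $T$.

\begin{lemma}\label{lem:wronskian}
For $m\ge0$ and $0<\varepsilon\le1$ there is $\Lambda=\Lambda(m,\varepsilon)\ge1$ with the
following property. Suppose that $w_i\ge\Lambda w_{i-1}$ for $1\le i\le m$, that $H\ge w_m$,
and that $0\ne P\in\cR_H$. Then $I(P,\varepsilon H)$ contains a non-zero polynomial in $Y$
alone in case~\textup{(I)}, and a non-zero product $\phi_1(X_1)\cdots\phi_m(X_m)$ in
case~\textup{(II)}.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the polynomial $P$ itself will do. For $m\ge1$ put
$\varepsilon'=\varepsilon^2/18$ and
$\Lambda=\max(3/\varepsilon,\Lambda(m-1,\varepsilon'))$. Let $\cR'$ be the ring without $X_m$
and $\F$ its field of fractions. Call the $D_i$ with $i<m$ the \emph{lower} derivations. They
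act on $\F[X_m]$, and on $\cR'$ they restrict to the derivations attached to that ring.

\emph{The Wronskian.} Let $U_n\subset\F[X_m]$ be the $\F$-span of the polynomials obtained
from $P$ by at most $n$ lower derivations. These have degree at most $H/w_m$ in $X_m$, so
$1\le\dim U_n\le H/w_m+1$. Hence $U_n=U_{n+1}$ for some $n\le H/w_m$. By Leibniz's rule this
space is stable under the lower derivations. It has a basis $f_1,\dots,f_k$, with
$k\le2H/w_m$, consisting of derivatives of $P$ of cost at most $nw_{m-1}\le\varepsilon H/3$.
Since the $f_j$ are linearly independent over $\F$, their Wronskian
\[
 \Omega=\det\bigl(\partial_m^{\,l}f_j\bigr)_{0\le l<k,\ 1\le j\le k}\ \in\cR_{kH}
\]
is not zero.

\emph{It factors.} Write $\Omega=\Omega'\phi$, where $\Omega'\in\cR'_{kH}$ is the leading
coefficient in $X_m$ and $\phi\in\F[X_m]$ is monic. A lower derivation $D_i$ sends
$(f_1,\dots,f_k)$ to its product with a matrix over $\F$. As $\partial_m$ commutes with $D_i$
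and kills $\F$, we find that $D_i\Omega$ is $\Omega$ times the trace of that matrix. Therefore
$D_i\phi\in\F\phi$. But $\phi$ is monic, so $D_i\phi$ has smaller degree in $X_m$. Thus
$D_i\phi=0$ for every lower derivation.

In case~(II) this means that $\phi\in\C[X_m]$. In case~(I) it means that
$\phi=X_m^n+c(Y)X_m^{n-1}+\cdots$ for some $n\ge0$, with coefficients in $\C(Y)$, and that
$D_0\phi=0$. If $n\ge1$, the coefficient of $X_m^{n-1}$ gives $c'(Y)=-n/Y$. This is impossible,
because the derivative of a rational function has no residues. So $\phi=1$ in case~(I).

\emph{Its derivatives lie in $I(P,\varepsilon H)$.} Let
$w\cdot\alpha\le\varepsilon'kH$. Then $D^\alpha\Omega$ is a linear combination of products
\[
 \prod_{l=0}^{k-1}D^{\alpha^{(l)}}\partial_m^{\,l}f_{j_l},\qquad\sum_l\alpha^{(l)}=\alpha .
\]
At least $\varepsilon k/6$ of the indices satisfy $l<\varepsilon k/6$, and for these
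$lw_m\le\varepsilon H/3$. One of them also has
$w\cdot\alpha^{(l)}\le\varepsilon'kH/(\varepsilon k/6)=\varepsilon H/3$. The corresponding
factor is a derivative of $P$ of cost at most $\varepsilon H$. Hence
$D^\alpha\Omega\in I(P,\varepsilon H)$.

When $\alpha_m=0$ we have $D^\alpha\Omega=\phi\,D^\alpha\Omega'$. So $I(P,\varepsilon H)$
contains $\phi$ times the ideal $I(\Omega',\varepsilon'kH)$ of $\cR'$, and the induction
hypothesis for $\Omega'$ finishes the proof.
\end{proof}

Now let $J_N$, $N\in\R$, be ideals of $\cR$ such that $J_N=\cR$ for $N\le0$ and
$J_NJ_{N'}\subset J_{N+N'}$ for all $N,N'$. Call $f\in\cR$ \emph{good} if there is a constant
$c$ such that
\[
 \cR=\cR_{N+c}+J_N+f\cR\qquad\text{for all }N.
\]
Non-zero constants are good. The interpolation theorem will say that $0$ is good.

\begin{lemma}\label{lem:division}
A product of good elements is good. If, for some $H>0$, the ideal generated by $\cR_H\cap J_H$
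contains a good element, then $0$ is good.
\end{lemma}

\begin{proof}
Let $f,g$ be good with constants $c,c'$, and let $f\in\cR_h$. Then
$f\cR\subset\cR_{N+c'+h}+J_N+fg\cR$, so $fg$ is good with constant $\max(c,c'+h)$.

Under the second hypothesis there are $f_1,\dots,f_n\in\cR_H\cap J_H$ and $c$ such that
$\cR=\cR_{N+c}+J_N+\sum_jf_j\cR$ for all $N$. The equality $\cR=\cR_{N+c}+J_N$ is trivial for
$N\le0$. If it holds for $N-H$, then
\[
 f_j\cR=f_j\cR_{N-H+c}+f_jJ_{N-H}\subset\cR_{N+c}+J_N ,
\]
so it holds for $N$.
\end{proof}

\section{Interpolation}\label{sec:interp}

Let $0<\theta<1$, $v_0>0$, and $v_i=w_i/\theta$ for $1\le i\le m$. The \emph{order} of a power
series in $t,u_1,\dots,u_m$ is the least value of $v_0s+w\cdot\beta/\theta$ over its monomials
$t^su^\beta$. Let $\cJ_N$ be the ring of power series modulo those of order at least $N$. A
\emph{center} is a point $\zeta=(b,x)\in\C^\times\times\C^m$, and the expansion of a polynomial
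$P$ at $\zeta$ is
\[
 P_\zeta(t,u)=P(be^t,\ x_1+t+u_1,\dots,x_m+t+u_m).
\]
The following is the form we need of the interpolation theorem of \cite{OAI,LJZ,L}.

\begin{theorem}\label{thm:interp}
Let $m,Z,S\ge1$, $w_0,v_0>0$ and $0<\theta<1$ satisfy
\begin{equation}\label{eq:volume}
 S\theta^m<1,\qquad Zw_0\theta^m<v_0 .
\end{equation}
There is $\Lambda\ge1$, depending only on these numbers, with the following property. Suppose
that $w_i\ge\Lambda w_{i-1}$ for $1\le i\le m$. Take $Z$ centers such that each hyperplane
$Y=b$ contains at most $S$ of them, and two centers in the same hyperplane differ in every
coordinate $X_i$. Then there is $c$ such that, for every $N$, the map
$P\mapsto(P_\zeta)_\zeta$ sends the polynomials of degree at most $N+c$ onto
$\bigoplus_\zeta\cJ_N$.
\end{theorem}

\begin{proof}
Choose $0<\eta<1$ such that \eqref{eq:volume} remains true with both left sides multiplied by
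$(1+\eta)^{m+1}$. Put $\varepsilon=\eta\min(\theta,w_0/v_0)$ and
$\Lambda=\Lambda(m,\varepsilon)$.

In case~(I), let $J_N$ consist of the $P$ for which every $P_\zeta$ has order at least $N$. In
case~(II), fix $b$ and let $J_N$ consist of the $P$ for which $P(x+u)$ has order at least $N$
at every center of the form $(b,x)$. The variables $(t,u)$, respectively $u$, are local
coordinates at each center. So the Chinese remainder theorem identifies $\cR/J_N$ with the
direct sum, over the centers in question, of the rings of series modulo order $N$. We show
that $0$ is good in both cases; case~(I) is the theorem.

\emph{Reduction to linear polynomials.} By \eqref{eq:count}, as $H\to\infty$ the ratio
$\dim(\cR/J_{(1+\eta)H})/\dim\cR_H$ tends to $(1+\eta)^{m+1}Zw_0\theta^m/v_0$ in case~(I), and
to at most $(1+\eta)^mS\theta^m$ in case~(II). Both numbers are less than $1$. So for some
$H\ge w_m$ there is a non-zero $P\in\cR_H\cap J_{(1+\eta)H}$. In the local coordinates $D_0$
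is $\partial/\partial t$ and $D_i$ is $\partial/\partial u_i$. A derivative of cost at most
$\varepsilon H$ therefore lowers orders by at most $\sum_iv_i\alpha_i\le\eta H$. Hence
$I(P,\varepsilon H)$ is generated by elements of $\cR_H\cap J_H$. By
Lemmas~\ref{lem:wronskian} and~\ref{lem:division}, it suffices to show that every $X_i-\xi$
is good in case~(II), and that every $Y-b$ is good in case~(I), where $\xi,b\in\C$.

\emph{Case} (II). The polynomial $X_i-\xi$ is a unit at all the centers $(b,x)$ except at most
one. So $\cR/(J_N+(X_i-\xi)\cR)$ is zero or a quotient of the summand of a single center. That
summand is spanned by the polynomials $(X-x)^\beta$ with $w\cdot\beta<\theta N$, which lie in
$\cR_N$. Thus $X_i-\xi$ is good, and so $0$ is good.

\emph{Case} (I). The polynomial $Y-b$ is a unit at the centers outside the hyperplane $Y=b$,
and a unit times $t$ at those inside. So passing to $\cR/(J_N+(Y-b)\cR)$ discards the former
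and puts $t=0$ at the latter. The result is the quotient ring of case~(II) for this $b$, and
we have just seen that the polynomials in $X$ of degree at most $N+c$ map onto it, for some
$c$ independent of $N$. Thus $Y-b$ is good, and so $0$ is good.
\end{proof}

\section{The centers}\label{sec:centers}

Let $L=\Q(a_1,\dots,a_d)$. Among the quotients $a_i/a_j$ choose multiplicatively independent
$\rho_1,\dots,\rho_r$. For an integer $Q\ge1$ let $\Sigma$ be the set of pairs
\[
 (k,b),\qquad b=a^k\rho_1^{n_1}\cdots\rho_r^{n_r},\qquad
 k,n_1,\dots,n_r\in\{0,\dots,Q-1\}.
\]
By independence it has exactly $Q^{r+1}$ elements. Put
\[
 \cG=\{\sigma(b)/a^k:\ (k,b)\in\Sigma,\ \sigma\in\Gal(L/\Q)\}.
\]

\begin{lemma}\label{lem:centers}
There is $C\ge1$, depending only on $a$, such that for every $Q$:
\begin{enumerate}
\item[(1)] $\#\cG\le CQ^r$, and $|g|\le e^{CQ}$ for all $g\in\cG$;
\item[(2)] there is a positive integer $\Delta\le e^{CQ}$ such that $\Delta b$ is an algebraic
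integer for all $(k,b)\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\sigma(b)/a^k=(\sigma(a)/a)^k\prod_l\sigma(\rho_l)^{n_l}$ is a product of at most
$(r+1)Q$ quotients $a_i/a_j$. This bounds its modulus. Moreover $\Gamma$ is isomorphic to the
product of a finite group and $\Z^r$, and the coordinates of such a number in $\Z^r$ are
$O(Q)$. This proves (1). For (2), raise a common denominator of $a,\rho_1,\dots,\rho_r$ to the
power $(r+1)Q$.
\end{proof}

\section{The construction}\label{sec:construction}

Let $\nu>r+2$. We shall derive a contradiction from the assumption that
\begin{equation}\label{eq:approx}
 |\lambda-p/q|\le q^{-\nu}
\end{equation}
has solutions in integers $p,q$, not necessarily coprime, with $q$ arbitrarily large. Since
$\lambda\ne0$, we have $p\ne0$ once $q$ is large.

\paragraph{Fixed parameters.}
By Lemma~\ref{lem:params} below there are $0<\theta<A<1$ with
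\begin{equation}\label{eq:thetaA}
 \kappa:=\nu(A-\theta)-(1-\theta)>0,\qquad A^{r+2}<\theta^{r+1}.
\end{equation}
Put $C_1=2C+6|\lambda|+22$ and fix $K$ with
\begin{equation}\label{eq:K}
 K\ge\max(C_1,1/\theta),\qquad \kappa K>C_1+\nu .
\end{equation}

\paragraph{Dimension.}
By the same lemma there are positive integers $m,Q$ with
\begin{equation}\label{eq:mQ}
 Q^{r+2}\theta^m<1,\qquad Q\theta^m>4\nu^2CK^3A^m .
\end{equation}
Take $\Sigma,\cG,\Delta$ for this $Q$, and put
\[
 Z=Q^{r+1},\qquad S=Q,\qquad w_0=KQ,\qquad v_0=K^2 .
\]
The first inequality of \eqref{eq:mQ} gives \eqref{eq:volume}, so Theorem~\ref{thm:interp}
supplies a number $\Lambda$.

\paragraph{Approximations.}
Choose solutions $(p_i,q_i)$ of \eqref{eq:approx} with $p_i\ne0$, for $i=1,\dots,m$ in turn,
such that $w_i:=\log q_i\ge\Lambda w_{i-1}$. In particular $w_i\ge KQ$ for all $i$. To each
$(k,b)\in\Sigma$ attach the center
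\[
 \zeta=(b,\ kp_1/q_1,\dots,kp_m/q_m).
\]
Every coordinate $kp_i/q_i$ determines $k$. So these are $Z$ centers satisfying the hypotheses
of Theorem~\ref{thm:interp}, which gives a constant $c$. Define
\[
 G_i(t)=\sum_{1\le l\le w_i/K}\frac{(-1)^{l-1}t^l}{l},\qquad
 \ell_i=\lcm\{l:1\le l\le w_i/K\}\le e^{2w_i/K}.
\]

\paragraph{Monomials.}
Everything is now fixed except $N$, which will be large. Let $M=\dim\bigoplus_\zeta\cJ_N$. By
Theorem~\ref{thm:interp}, among the scaled monomials
\begin{equation}\label{eq:monomials}
 (\Delta Y)^h\prod_{i=1}^m(q_i\ell_iX_i)^{\gamma_i},\qquad w_0h+w\cdot\gamma\le N+c,
\end{equation}
we can choose $P_1,\dots,P_M$ whose images form a basis of $\bigoplus_\zeta\cJ_N$. By
\eqref{eq:count},
\begin{equation}\label{eq:M}
 M\sim\frac{Q^{r+1}\theta^m}{K^2}\,\Xi,\qquad\text{where}\quad
 \Xi=\frac{N^{m+1}}{(m+1)!\,w_1\cdots w_m}.
\end{equation}

\section{Arithmetic of the jets}\label{sec:arith}

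For $P\in\Z P_1+\dots+\Z P_M$ and the center $\zeta$ attached to $(k,b)$, put
\[
 \Phi_\zeta(t,u)=P\bigl(b(1+t),\ (kp_i/q_i+G_i(t)+u_i)_{1\le i\le m}\bigr).
\]

\begin{lemma}\label{lem:arith}
\begin{enumerate}
\item[(1)] The coefficient of $t^su^\beta$ in $\Phi_\zeta$ is
$e^{w\cdot\beta}\xi_{\zeta,s,\beta}$, where $\xi_{\zeta,s,\beta}$ is an algebraic integer
of~$L$.
\item[(2)] If $\Phi_\zeta$ has order at least $N$, then so has $P_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The substitution turns $\Delta Y$ into $\Delta b(1+t)$, and $q_i\ell_iX_i$ into an element
of $\Z[t,q_iu_i]$. So $\Phi_\zeta$ is a polynomial in $t,q_1u_1,\dots,q_mu_m$ over the ring of
integers of $L$. Finally $\prod_iq_i^{\beta_i}=e^{w\cdot\beta}$.

(2) We obtain $P_\zeta$ from $\Phi_\zeta$ by substituting $e^t-1$ for $t$ and
$u_i+t-G_i(e^t-1)$ for $u_i$. Every power of $t$ in $t-G_i(e^t-1)$ has exponent greater than
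$w_i/K$, hence order greater than $Kw_i\ge v_i$. So the substitution does not lower orders.
\end{proof}

\section{Analytic estimate at every embedding}\label{sec:analytic}

Put $R=6(|\lambda|+3)Q$ and $B=e^{(1+C_1/K)N}$. By \eqref{eq:K}, $B\le e^{2N}$. For a
polynomial $P$ and $g\in\cG$ consider the entire function
\[
 F_g(z,y)=P(ge^z,\ z+y_1,\dots,z+y_m).
\]

\begin{proposition}\label{prop:box}
If $N$ is large, there are integers $n_1,\dots,n_M$, not all zero, such that for
$P=\sum_jn_jP_j$ and every $g\in\cG$,
\[
 |F_g(z,y)|\le2^{m+1}Be^{-\nu AN}\qquad\text{when }\ |z|\le R/6,\quad
 |y_i|\le Re^{-\nu w_i}/6\quad(1\le i\le m).
\]
\end{proposition}

\begin{proof}
\emph{Sizes.} On the polydisc $|z|,|y_i|\le R$ we have
\[
 |\Delta ge^z|\le e^{2CQ+R},\qquad |q_i\ell_i(z+y_i)|\le e^{w_i+2w_i/K+R}.
\]
Here $2CQ+R=(C_1-4)Q$, and $Q\le w_i/K$ for $0\le i\le m$. So each monomial
\eqref{eq:monomials} has modulus at most $e^{(1+(C_1-2)/K)(N+c)}$ at the point
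$(ge^z,z+y_1,\dots,z+y_m)$. As $M$ grows polynomially in $N$, it follows for large $N$ that
$|F_g|\le B$ on this polydisc whenever all $|n_j|\le e^{N/K}$. For such $P$, Cauchy's
inequalities give
\[
 F_g(z,y)=\sum_{n,\delta}f_{g,n,\delta}\,(z/R)^n(y/R)^\delta,\qquad|f_{g,n,\delta}|\le B .
\]

\emph{The box principle.} Call $(g,n,\delta)$ \emph{low} if $n+\nu\,w\cdot\delta<\nu AN$. By
Lemma~\ref{lem:centers} and \eqref{eq:count}, the number $M'$ of low triples is at most
$(CQ^r\nu A^{m+1}+o(1))\,\Xi$. Hence $M>4\nu KM'$ for large $N$, by \eqref{eq:M} and the
second inequality of \eqref{eq:mQ}.

The disc of radius $e^{2N}$ can be covered by $O(e^{2(\nu+2)N})$ squares of diameter
$e^{-\nu N}$. Since $\nu>2$, at most $e^{4\nu N}$ squares are needed when $N$ is large. The
integer vectors with $0\le n_j\le e^{N/K}$ number at least $e^{MN/K}>e^{4\nu NM'}$. So for two
of them, each low coefficient $f_{g,n,\delta}$ falls in the same square. Their difference is a
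non-zero vector with $|n_j|\le e^{N/K}$ whose low coefficients have modulus at most
$e^{-\nu N}\le Be^{-\nu AN}$.

\emph{Summation.} Since $6>2e$, in the stated region
\[
 |(z/R)^n(y/R)^\delta|\le2^{-n-|\delta|}e^{-n-\nu\,w\cdot\delta}.
\]
So every term of the series, low or not, has modulus at most $2^{-n-|\delta|}Be^{-\nu AN}$.
Now sum over $n$ and $\delta$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $P$ be as in Proposition~\ref{prop:box}. For every center $\zeta$, every
$\sigma\in\Gal(L/\Q)$ and all $s,\beta$ with $v_0s+w\cdot\beta/\theta<N$,
\[
 |\sigma(\xi_{\zeta,s,\beta})|\le2^{m+1}e^{-(\kappa-(C_1+\nu)/K)N}.
\]
\end{proposition}

\begin{proof}
Applying $\sigma$ to the coefficients of $\Phi_\zeta$ only replaces $b$ by $\sigma(b)$. Since
$e^{k\lambda}=a^k$, the resulting polynomial equals $F_g(z,y)$ with
\[
 g=\sigma(b)/a^k\in\cG,\qquad z=k\lambda+\log(1+t),\qquad
 y_i=k\Bigl(\frac{p_i}{q_i}-\lambda\Bigr)+G_i(t)-\log(1+t)+u_i .
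\]
Let $|t|\le e^{-\nu K}$, which is less than $1/2$, and $|u_i|\le e^{-\nu w_i}$. Then
$|G_i(t)-\log(1+t)|\le2|t|^{w_i/K}\le2e^{-\nu w_i}$. With \eqref{eq:approx} this gives
\[
 |z|\le Q|\lambda|+1\le R/6,\qquad|y_i|\le(k+3)e^{-\nu w_i}\le Re^{-\nu w_i}/6 .
\]
So Proposition~\ref{prop:box} applies on this polydisc in $(t,u)$, and Cauchy's inequality
yields
\[
 e^{w\cdot\beta}|\sigma(\xi_{\zeta,s,\beta})|\le
 2^{m+1}Be^{-\nu AN}e^{\nu Ks+\nu\,w\cdot\beta}.
\]
Now use $Ks<N/K$, $w\cdot\beta<\theta N$ and $1-\nu A+(\nu-1)\theta=-\kappa$.
\end{proof}

\section{Choice of parameters and conclusion}\label{sec:end}

\begin{lemma}\label{lem:params}
If $\nu>r+2$, there are $0<\theta<A<1$ satisfying \eqref{eq:thetaA}. For these and any
$K\ge1$ there are positive integers $m,Q$ satisfying \eqref{eq:mQ}.
\end{lemma}

\begin{proof}
Take $\frac{r+1}{r+2}<\tau<1-\frac1\nu$ and $A=\theta^\tau$. Then $\theta<A<1$ and
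$A^{r+2}<\theta^{r+1}$. As $\theta\to1$, the quotient $(A-\theta)/(1-\theta)$ tends to
$1-\tau>1/\nu$, so $\kappa>0$ for $\theta$ close to $1$. Next let $Q$ be the least integer
greater than $4\nu^2CK^3(A/\theta)^m$. Then
$Q^{r+2}\theta^m=O\bigl((A^{r+2}/\theta^{r+1})^m\bigr)$, which is less than $1$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make the choices of Section~\ref{sec:construction}, in the order
\[
 \nu;\quad\theta,A;\quad K;\quad m,Q;\quad\Lambda;\quad(p_i,q_i)_{i\le m};\quad c;\quad N,
\]
and take $P$ from Proposition~\ref{prop:box}. By \eqref{eq:K}, the bound in
Proposition~\ref{prop:small} is less than $1$ when $N$ is large. An algebraic integer whose
conjugates all have modulus less than $1$ is zero. So every $\Phi_\zeta$ has order at least
$N$, and by Lemma~\ref{lem:arith} so has every $P_\zeta$. Thus $P=\sum_jn_jP_j$ maps to zero in
$\bigoplus_\zeta\cJ_N$, although the $n_j$ are not all zero and the images of the $P_j$ form a
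basis. This is the contradiction.

Hence, for each $\nu>r+2$, the solutions of \eqref{eq:approx} have bounded $q$. If $\lambda$
were a fraction $p/q$, the pairs $(np,nq)$ would violate this. So $\lambda$ is irrational and
$\mu(\lambda)\le r+2$. Dirichlet's theorem gives $\mu(\lambda)\ge2$.
\end{proof}

\section{Remarks}

\begin{remark}[The number $\pi$]
The same proof gives the theorem $\mu(\pi)=2$ of \cite{OAI}. Write $\mathrm i=\sqrt{-1}$ and
take $r=0$, $\lambda=2\pi\mathrm i$, $L=\Q(\mathrm i)$, $\cG=\{1\}$ and $C=\Delta=1$. Given
approximations $|\pi-p_j/q_j|\le q_j^{-\nu}$, use the centers
$(1,2\mathrm ikp_1/q_1,\dots,2\mathrm ikp_m/q_m)$ with $0\le k<Q$. In
Proposition~\ref{prop:small} put $z=\pm k\lambda+\log(1+t)$ according as
$\sigma(\mathrm i)=\pm\mathrm i$. The factor $k+3$ there becomes $2k+3$, which is still at most
$R/6$.
\end{remark}

\begin{remark}[Scope]
The two inequalities \eqref{eq:mQ} force $A^{r+2}<\theta^{r+1}$, and this is what limits the
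argument to $\nu>r+2$. We do not improve the exponent of \cite{G}. The result also remains
ineffective, because the contradiction needs $m$ good approximations and says nothing about
the size of a single one.
\end{remark}

\end{document}
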